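\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathbf{Reg}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Recurrence coefficients on generic compact sets]{Recurrence coefficients of equilibrium measures on generic compact subsets of $\R$}
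\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A15, 42C05, 47B36}
\keywords{Equilibrium measure, Widom factors, Jacobi matrices, Cantor sets, almost periodicity}

\begin{abstract}
Let $a_n,b_n$ be the recurrence coefficients for the equilibrium measure of an arbitrary compact set $K\subset\R$ of positive capacity. It is shown that, after almost every small analytic distortion of $K$, $\liminf a_n$ equals one quarter of the Lebesgue measure of the set. If the Lebesgue measure is zero, then the shifts of the Jacobi matrix approximate the Jacobi matrix of every measure on the same support. For uniformly perfect sets, such as the Cantor ternary set, the same holds for almost every M\"obius image. For these images the recurrence coefficients and the logarithms of the Widom factors are also almost periodic in the mean, with harmonic measures as frequencies. No Parreau-Widom or Szeg\H{o} condition is assumed.
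\end{abstract}
\maketitle

\section{Introduction and results}

Let $\mu$ be a finite positive Borel measure on $\R$ whose support is compact and infinite. We denote its monic orthogonal polynomials by $P_n=P_n(\cdot;\mu)$ and its orthonormal polynomials by $p_n=p_n(\cdot;\mu)$. The recurrence coefficients $a_n=a_n(\mu)>0$ and $b_n=b_n(\mu)$, which form the Jacobi matrix of $\mu$, are defined by
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1},\qquad n\geq0,\quad p_{-1}=0.
\end{equation}
For a non-polar compact set $K\subset\R$ we write $\Cp(K)$, $\mu_K$, $g_K$ and $|K|$ for the logarithmic capacity, the equilibrium measure, the Green function with pole at infinity and the Lebesgue measure. The potential theory that we use can be found in \cite{ransford,saff}. If $\supp(\mu)=K$, the numbers
\[
W_n(\mu):=\|P_n\|_{L^2(\mu)}/\Cp(K)^n
\]
are the Widom factors of $\mu$, and $\mu\in\Reg$ means that $W_n(\mu)^{1/n}\to1$, see \cite{stahl}.

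Alpan \cite{alpan} proved that $W_n(\mu_K)\geq1$ for every non-polar $K$. He deduced that these numbers are unbounded whenever $\liminf a_n(\mu_K)=0$, and conjectured that they are bounded exactly when their analogues for Chebyshev polynomials are. For sets which are regular for the Dirichlet problem this was recently confirmed in \cite{az}: both properties are equivalent to the Parreau-Widom condition, that is, to summability of the critical values of $g_K$.

Two further problems in \cite{alpan} concern the coefficients themselves. One is to find a criterion for $\liminf a_n(\mu_K)=0$, and the other is to compute this lower limit for the Cantor ternary set $\mathcal C$. The condition $|K|=0$ is necessary for the lower limit to vanish. The published examples known to us in which it does vanish are generated by compositions of polynomials, so that the coefficients obey explicit recursions, see \cite{alpgon,bgh}.

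Behind these problems lies the question of what remains of Widom's theory when the Parreau-Widom condition fails. Call the numbers $\mu_K((-\infty,x])$, $x\in\R\setminus K$, the \emph{frequencies} of $K$. Suppose that $K$ is a finite union of intervals, or more generally a homogeneous set, and that $\mu$ satisfies the Szeg\H{o} condition. Then $W_n$, $a_n$ and $b_n$ are asymptotically almost periodic with these frequencies, see \cite{py,sy,widom} and also \cite{dls} for Parreau-Widom sets. All such sets have positive Lebesgue measure. On sets of measure zero, almost periodicity of the coefficients is known for equilibrium measures of certain polynomial Julia sets, see \cite{bgh,pvy}. Mantica \cite{man1,man2} and Kr\"uger and Simon \cite{ks} conjectured forms of it for self-similar measures.

We answer these questions for generic images of a given set. Let $K\subset[-R,R]$, and fix numbers $\eps_k>0$, as small as we please, with $\sum_{k\geq1}k\eps_k(2R)^{k-1}\leq1/2$. Put
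\[
\phi_\xi(z):=z+\sum_{k=1}^\infty\xi_kz^k,\qquad \xi\in\prod_{k=1}^\infty[-\eps_k,\eps_k].
\]
The parameter space carries the product of the normalized Lebesgue measures. We call $\mu$ \emph{universal} if for every measure $\sigma$ with infinite support contained in $\supp(\mu)$ there are $n_i\to\infty$ such that
\[
a_{n_i}(\mu)\to0,\qquad a_{n_i+k}(\mu)\to a_k(\sigma),\qquad b_{n_i+k}(\mu)\to b_k(\sigma)\quad\mbox{for all }k\in\N.
\]
The choice $\sigma=\mu$ gives the recurrence property that is familiar from the examples in \cite{alpgon,bgh}.

\begin{theorem}\label{thm1}
Suppose that $K\subset[-R,R]$ is compact and non-polar. Then
\begin{enumerate}[(a)]
\item $\displaystyle\liminf_{n\to\infty}a_n(\mu_K)\geq|K|/4$.
\item $\displaystyle\liminf_{n\to\infty}a_n(\mu_{\phi_\xi(K)})=|\phi_\xi(K)|/4$ for almost every $\xi$.
\item If $|K|=0$ then $\mu_{\phi_\xi(K)}$ is universal for almost every $\xi$.
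\end{enumerate}
\end{theorem}

Thus, generically, the criterion asked for in \cite{alpan} is $|K|=0$. Part $(a)$ is a quick consequence of Remling's theorem \cite{rem1} and we claim no novelty for it. See \cite{rem2} for the extremal problem behind it.

For sets with some uniformity a single parameter is enough, and we can then describe the whole sequence of coefficients. An infinite compact set $K$ is \emph{uniformly perfect} if there is a $\kappa\in(0,1)$ such that $K$ meets $\{y:\kappa r\leq|y-x|\leq r\}$ for all $x\in K$ and $0<r\leq\operatorname{diam}K$. Examples are self-similar Cantor sets and real Julia sets of rational maps. For $t\in\R$ with $1/t\notin K$ let
\[
M_t(x):=\frac{x}{1-tx},\qquad K_t:=M_t(K),
\]
and let $\mu_t$ be the image of $\mu$ under $M_t$. We use the logarithmic average
\[
\Av(s_n):=\limsup_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{s_n}{n}.
\]
A sequence $(s_n)$ is \emph{mean almost periodic with the frequencies of $K$} if for every $\eps>0$ there are frequencies $\omega_1,\dots,\omega_r$ of $K$ and $\delta>0$ such that
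\[
\Av|s_{n+m}-s_n|<\eps\quad\mbox{whenever }m\in\N\mbox{ and }\max_i\dist(m\omega_i,\Z)<\delta.
\]
For a bounded sequence this makes every autocorrelation almost periodic, so that the power spectrum is pure point, compare \cite{lss}.

\begin{theorem}\label{thm2}
Suppose that $K\subset\R$ is uniformly perfect, $\mu\in\Reg$ and $\supp(\mu)=K$. For almost every $t$ with $1/t\notin K$ the following hold, where $\nu$ is either $\mu_{K_t}$ or $\mu_t$.
\begin{enumerate}[(a)]
\item The sequences $(\log W_n(\nu))$, $(a_n(\nu))$ and $(b_n(\nu))$ are mean almost periodic with the frequencies of $K_t$.
\item $\displaystyle\liminf_{n\to\infty}a_n(\mu_{K_t})=|K_t|/4$.
\item If $|K|=0$ then $\nu$ is universal, and $\{n:a_n(\nu)<\eps\}$ has positive upper logarithmic density for each $\eps>0$.
\end{enumerate}
\end{theorem}

The Cantor measure is regular (see Chapter 4 in \cite{stahl}), so we have the following special case:

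\begin{corollary}\label{cor}
For almost every $t$, both the equilibrium measure of $M_t(\mathcal C)$ and the image of the Cantor measure under $M_t$ have mean almost periodic recurrence coefficients with $\liminf_{n\to\infty}a_n=0$.
\end{corollary}

\begin{remark}
Part $(a)$ of Theorem \ref{thm2} cannot hold with uniform almost periodicity, since by \cite{az} $W_n(\mu_{K_t})$ is unbounded unless $K_t$ is a Parreau-Widom set. Exceptional parameters do occur in part $(b)$ of both theorems. For $K=\{x:|x^3-\lambda x|\leq2\}$ with $\lambda>3$, the formulas of \cite{gva} show that $a_n(\mu_K)$ approaches a sequence $(a_n')$ of period three with
\[
(a_3')^2+(a_1')^2=2\lambda/3,\qquad (a_2')^2=\lambda/3,\qquad a_1'a_2'a_3'=1.
\]
As $\lambda\to\infty$ this gives $\liminf a_n\sim3/(\sqrt2\lambda)$, whereas $|K|/4\sim2/\lambda$.
\end{remark}

Our method does not identify the exceptional parameters. In particular it does not decide the problem for $\mathcal C$ itself. We expect the following:

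\begin{conjecture}
The conclusions of Corollary \ref{cor} hold for $t=0$.
\end{conjecture}

Both theorems rest on the fact that a distortion of size $1/n$ acts on the $n$-th orthogonal polynomial like a change of weight. Several of our devices are borrowed. The use of density points is modelled on a lemma of Cassels \cite{cassels}, and Lemma \ref{ae} is a version of an argument of Chaika and Eskin \cite{ce}. Formulas \eqref{toda} and \eqref{master} are the Toda flows and their master symmetry, and \eqref{area} is a discrete form of the div-curl lemma of Murat and Tartar \cite{murat}.

Section 2 begins with the known results that we need, after which the two theorems are proved in turn.

\section{Proofs}

We write $\lambda(u)=\int u\,d\lambda$, $\|\cdot\|$ for the sup-norm, $C(K)$ for the real continuous functions on $K$ and $\cP(K)$ for the probability measures on $K$ with a metric for the weak star topology. The letter $C$ also denotes constants which do not depend on $n$. Put
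\[
Y_n:=\log\|P_n\|_{L^2(\mu)}^2,\quad d\rho_n:=p_n^2\,d\mu,\quad dj_n:=a_np_np_{n-1}\,d\mu,\quad h_n:=\sum_{k<n}\rho_k.
\]
Then $\log a_n^2=Y_n-Y_{n-1}$ and $b_{n+1}=\rho_n(x)$. When the measure has to be shown we write $Y_n(\mu)$ and $\rho_n[\mu]$.

A \emph{right limit} is a two-sided Jacobi matrix $J$, acting as in \eqref{rec}, whose coefficients are $\lim_ia_{n_i+k}$ and $\lim_ib_{n_i+k}$, $k\in\Z$, for some $n_i\to\infty$. Its spectrum lies in $\supp(\mu)$, and its spectral measure at the site $0$ is $\lim\rho_{n_i}$. The coefficient $a_0$ couples the restrictions $J_+$ and $J_-$ of $J$ to $k\geq0$ and to $k\leq-1$. We put $G=(J-z)^{-1}$ and let $m_\pm(z)$ be the corner entries of $(J_\pm-z)^{-1}$.

In the next statement, part $(a)$ is from \cite{simon,stahl}, part $(b)$ is Theorem 1.1 in \cite{ely}, part $(c)$ combines \cite{dom} with Theorem 1.4 in \cite{rem1}, and part $(d)$ is from \cite{pom}.

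\begin{theorem}\label{known}
Let $K=\supp(\mu)$ be non-polar.
\begin{enumerate}[(a)]
\item If $\mu\in\Reg$ then $h_n/n\to\mu_K$, and $|p_n(z)|^{1/n}\to e^{g_K(z)}$ for $z\notin\R$. Moreover $\mu_K\in\Reg$.
\item If $\mu\in\Reg$ and $1/t\notin K$ then $\mu_t\in\Reg$.
\item If $|K|>0$ and $d\mu/dx>0$ a.e.\ on $K$, then $\inf a_n>0$ and every right limit satisfies $a_0^2\,m_+(x+i0)\,\overline{m_-(x+i0)}=1$ for a.e.\ $x\in K$.
\item If $K$ is uniformly perfect then $\Cp(K\cap[x-r,x+r])\geq r/C$ for $x\in K$ and $0<r\leq\operatorname{diam}K$. In particular $g_K$ is continuous on $\mathbb C$, it vanishes on $K$, and $\supp(\mu_K)=K$.
\end{enumerate}
\end{theorem}

Note that $d\mu_K/dx>0$ a.e.\ on $K$, because on $K$ the measure $\mu_K$ dominates the equilibrium measure of the convex hull of $K$.

Let $f$ and $u$ be bounded real Borel functions. The functions $e_n=e^{sf/2}p_n(\cdot;e^{sf}\mu)$ form an orthonormal basis of $L^2(\mu)$. Write $u_{nk}=\langle ue_n,e_k\rangle$. The matrix $\langle\partial_se_n,e_k\rangle$ is antisymmetric, and $\partial_se_n-\frac12(f-\partial_sY_n)e_n$ lies in the span of $e_0,\dots,e_{n-1}$. Hence, along the family $e^{sf}\mu$,
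\begin{equation}\label{toda}
\begin{gathered}
\partial_se_n=\frac12\sum_k\sgn(k-n)f_{nk}e_k,\\
\partial_sY_n=\rho_n(f),\qquad \partial_s\rho_n(u)=\sum_k\sgn(k-n)f_{nk}u_{nk}.
\end{gathered}
\end{equation}
It follows that, for all $n$,
\begin{gather}
|Y_n(e^f\mu)-Y_n(\mu)|\leq\|f\|,\qquad|\rho_n[e^f\mu](u)-\rho_n[\mu](u)|\leq\|f\|\,\|u\|,\label{lip}\\
|Y_n(e^{su}\mu)-Y_n(\mu)-s\rho_n[\mu](u)|\leq s^2\|u\|^2.\label{quot}
\end{gather}

We shall use two meanings of a \emph{negligible} subset of $\N$: finite in the proof of Theorem \ref{thm1}, and of logarithmic density zero in the proof of Theorem \ref{thm2}. The next two lemmas are valid for both. Let $K=\supp(\mu)$. Let $\cL(\mu)$ consist of the points of $[0,\infty)\times\cP(K)$ each of whose neighborhoods contains $(a_n,\rho_n)$ for a non-negligible set of $n$. This set is compact and non-empty, and each neighborhood of it contains $(a_n,\rho_n)$ for all $n$ outside a negligible set. We call $\mu$ \emph{stable} if
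\[
\cL(e^f\mu)\subset\cL(\mu)\quad\mbox{for all }f\in C(K).
\]
By \eqref{lip} it is enough to check this for a dense set of $f$. Again by \eqref{lip}, if $\mu$ is stable, $\mathcal F\subset C(K)$ is compact, $k_0\in\N$ and $\eps>0$, then for all $n$ outside a negligible set
\begin{equation}\label{unif}
\dist\big((a_{n+k}(e^f\mu),\rho_{n+k}[e^f\mu]),\,\cL(\mu)\big)<\eps,\qquad f\in\mathcal F,\ |k|\leq k_0.
\end{equation}

\begin{lemma}\label{quarter}
If $d\mu/dx>0$ a.e.\ on $K=\supp(\mu)$ and $K$ is non-polar, then $\liminf a_n\geq|K|/4$. Equality holds if $\mu$ is stable.
\end{lemma}

\begin{proof}
Let $J$ be a right limit whose off-diagonal entries are bounded away from zero. The geometric mean $\varphi=a_0\sqrt{m_+m_-}$ maps the upper half-plane to itself, and so does $H=(1+\varphi)/(1-\varphi)$. Near infinity $H(z)=1-2a_0/z+O(z^{-2})$. The Herglotz representation of $\log H$ therefore gives
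\[
2a_0=\int_\R\vartheta(x)\,dx,\qquad\vartheta(x):=\frac1\pi\arg H(x+i0)\in[0,1].
\]
By part $(c)$ of Theorem \ref{known} we have $|\varphi|=1$, and so $\vartheta=1/2$, a.e.\ on $K$. Thus
\begin{equation}\label{trace}
2a_0=\frac{|K|}2+\int_{\R\setminus K}\vartheta(x)\,dx.
\end{equation}
If $|K|>0$ this applies to every right limit, and the inequality follows. If $|K|=0$ the inequality is trivial.

Now let $\mu$ be stable, and let $a$ be the least first coordinate of a point of $\cL(\mu)$. Since $\liminf a_n\leq a$, it suffices to show that $a=|K|/4$ when $a>0$. By \eqref{unif} there are $n_i\to\infty$ such that $a_{n_i}\to a$ and
\[
\liminf_{i\to\infty}a_{n_i+k}(e^f\mu)\geq a\quad\mbox{for all $k\in\Z$ and all real polynomials $f$}.
\]
We may assume that $(n_i)$ defines a right limit $J$. Its off-diagonal entries are at least $a_0=a$.

For a polynomial $f$ the matrix $(f_{nk})$ is banded. So by \eqref{toda} the functions $s\mapsto\log a_{n_i}^2(e^{sf}\mu)$ have uniformly bounded derivatives of the first three orders. Any limit of these functions has a minimum at $s=0$. Its first and second derivatives there give
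\begin{equation}\label{crit}
\begin{gathered}
f(J)_{00}=f(J)_{-1,-1},\\
\sum_k\sgn(k)f(J)_{0k}^2\geq\sum_k\sgn(k+1)f(J)_{-1,k}^2.
\end{gathered}
\end{equation}
By approximation these relations hold for all $f\in C(K)$.

We have $G_{00}=m_+/(1-a^2m_+m_-)$ and $G_{-1,-1}=m_-/(1-a^2m_+m_-)$. So the first relation gives $m_+=m_-=\varphi/a$, and $J$ is invariant under the reflection $k\mapsto-1-k$. The two sides of the inequality in \eqref{crit} are then opposite numbers, and the left one is non-negative.

Take $f(x)=1/(x-y)$, where $y\in\R\setminus K$ is not one of the countably many poles of $m_-$. For $l\geq0$, the symmetry and the resolvent identity give $G_{0,-1-l}=G_{-1,l}=-\varphi(y)G_{0l}$. Hence
\[
\sum_{l>0}G_{0l}^2\geq\varphi(y)^2\sum_{l\geq0}G_{0l}^2.
\]
The last sum is positive, since otherwise a whole row of $G$ would vanish. So $\varphi(y)\in[-1,1]$. This means that $\vartheta=0$ a.e.\ off $K$, and \eqref{trace} gives $a=|K|/4$.
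\end{proof}

\begin{lemma}\label{univ}
Let $\mu\in\Reg$ be stable. Suppose that $K=\supp(\mu)$ is non-polar, $K=\supp(\mu_K)$ and $|K|=0$. Then $\{0\}\times\cP(K)\subset\cL(\mu)$, and $\mu$ is universal.
\end{lemma}

\begin{proof}
\emph{Step 1: some $(a,\rho)\in\cL(\mu)$ has $\supp(\rho)=K$.}
We start with the argument of Pliss's lemma. Let $s_n=\log W_n+\eps n$. The sequence $\min_{k\geq n}s_k$ is asymptotic to $\eps n$. Its increments are bounded, and they vanish unless $s_n=\min_{k\geq n}s_k$. So the $n$ with this last property have positive lower density and form a non-negligible set. Letting $\eps\to0$, we obtain a right limit $J$, with spectral measure $\rho$ at $0$, such that $(a_0,\rho)\in\cL(\mu)$ and $a_1\cdots a_k\geq\Cp(K)^k$ for all $k$.

Let $\sigma$ be the spectral measure of the restriction of $J$ to $k\geq1$. Then
\[
\Cp(\supp(\sigma))\geq\limsup_k\,(a_2\cdots a_{k+1})^{1/k}\geq\Cp(K).
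\]
The Herglotz function $-1/G_{00}$ is meromorphic off $\supp(\rho)$, and its measure dominates $a_1^2\sigma$. So $\supp(\sigma)\setminus\supp(\rho)$ is countable and $\Cp(\supp(\rho))=\Cp(K)$. By uniqueness of the equilibrium measure, $\supp(\rho)=K$.

\emph{Step 2: if $(a,\rho)\in\cL(\mu)$ then $(0,\rho)\in\cL(\mu)$.}
Let $x_1<\dots<x_n$ be the zeros of $P_n$. By Gauss quadrature,
\begin{equation}\label{weights}
w_i:=\Big\|\frac{p_n}{x-x_i}\Big\|_{L^2(\mu)}^{-2}=\frac{a_n^2P_{n-1}(x_i)}{P_n'(x_i)},\qquad\mbox{so that}\qquad\sum_iw_i=a_n^2.
\end{equation}
Differentiating the orthogonality relations along $e^{sf}\mu$, with $f$ smooth, gives Markov's formula
\[
\partial_sx_i=w_i\int\frac{f(x)-f(x_i)}{x-x_i}\,d\rho_n(x).
\]
Let $x_i(s)$ and $w_i(s)$ refer to $e^{sx}\mu$. Then $x_i'(s)=w_i(s)$.

Fix $y<\min K$, and let $\eps>0$ be so small that $(x-y)e^{-\eps x}$ increases on the convex hull of $K$. By Markov's formula, $x_i(\eps)$ is at most the $i$-th zero of $P_n(\cdot;(x-y)\mu)$. That zero is less than $x_{i+1}(0)$, by the interlacing property of kernel polynomials (Section I.7 in \cite{chihara}). So the intervals $[x_i(0),x_i(\eps)]$ are disjoint. If $U\supset K$ is an open set with $|U|<\eps^3$, we get
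\[
\int_0^\eps\sum_{x_i(s)\in U}w_i(s)\,ds\leq|U|<\eps^3.
\]
Hence, for each $n$, the sum is less than $\eps^2$ for some $s\in[0,\eps]$.

For this $s$, let $T$ be the monic polynomial whose zeros are the $x_i(s)\notin U$. The zeros of $P_n$ lie in the convex hull of $K$, with at most one in each gap. So $k=\deg T$ is bounded independently of $n$, and $f=sx+\log T^2$ lies in a compact subset of $C(K)$ which does not depend on $n$. The quotient $P_n(\cdot;e^{sx}\mu)/T$ is the monic orthogonal polynomial of degree $n-k$ for $e^f\mu$. Its zeros are the $x_i(s)\in U$, and their weights in \eqref{weights} are unchanged. Therefore
\[
a_{n-k}(e^f\mu)<\eps,\qquad\rho_{n-k}[e^f\mu]=\rho_n[e^{sx}\mu].
\]
Choose $n$ for which \eqref{unif} holds and $\rho_n[\mu]$ is within $\eps$ of $\rho$. Using \eqref{lip} and letting $\eps\to0$, we get $(0,\rho)\in\cL(\mu)$.

\emph{Step 3.}
By the first two steps there is $(0,\rho)\in\cL(\mu)$ with $\supp(\rho)=K$. Let $f$ be a real polynomial. For $k<n$ we have $f_{nk}=O(a_n(\mu))$, uniformly along $e^{sf}\mu$, $0\leq s\leq1$. So \eqref{toda} gives, for $u\in C(K)$,
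\[
\partial_s\big(\rho_n(e^{-sf}u)\big)=-\rho_n(f)\,\rho_n(e^{-sf}u)+O(a_n(\mu)).
\]
Thus, if $(a_n,\rho_n)$ is close to $(0,\rho)$, the corresponding pair for $e^f\mu$ is close to $(0,e^f\rho/\rho(e^f))$. By stability this point lies in $\cL(\mu)$. Such measures are dense in $\cP(K)$, so $\{0\}\times\cP(K)\subset\cL(\mu)$.

Finally, if $(a_{n_i},\rho_{n_i})\to(0,\sigma)$, then every right limit along a subsequence of $(n_i)$ has $a_0=0$, and its part $J_+$ has spectral measure $\sigma$. This gives universality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Removing a polar set changes neither the equilibrium measures nor the Lebesgue measures involved, so assume that $K=\supp(\mu_K)$. Part $(a)$ is contained in Lemma \ref{quarter}. By Lemmas \ref{quarter} and \ref{univ}, it remains to show that $\mu_{\phi_\xi(K)}$ is stable for almost every $\xi$, where negligible means finite.

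In the disc $|z|\leq2R$ all difference quotients of $\phi_\xi$ are within $1/2$ of $1$. We use $\phi_\xi$ to regard measures on $\phi_\xi(K)$ as measures on $K$. Let $\omega_\xi$ correspond to $\mu_{\phi_\xi(K)}$, and let $Y_m(\xi,\nu)$ be $Y_m$ for the image of a measure $\nu$ under $\phi_\xi$.

\emph{Step 1: the $\omega_\xi$ are mutually absolutely continuous, and}
\begin{equation}\label{dens}
\|\log(d\omega_{\xi'}/d\omega_\xi)\|\to0\quad\mbox{as }\xi'\to\xi.
\end{equation}
The function $\Gamma_\xi=g_{\phi_\xi(K)}\circ\phi_\xi$ is subharmonic in the disc, with Riesz measure $\omega_\xi$. Suppose that $\lambda\Gamma_\xi\geq\Gamma_{\xi'}$ on $|z|=2R$. The function $\lambda\Gamma_\xi-\Gamma_{\xi'}$ is bounded and harmonic off $K$, and tends to zero quasi-everywhere on $K$. It is therefore non-negative and extends subharmonically across $K$. Hence $\lambda\omega_\xi\geq\omega_{\xi'}$.

As $\xi'\to\xi$, the bi-Lipschitz constant of $\phi_{\xi'}\circ\phi_\xi^{-1}$ tends to $1$. So the capacities converge, the equilibrium measures converge in the weak star sense, and $\Gamma_{\xi'}/\Gamma_\xi\to1$ uniformly on $|z|=2R$. We may thus take $\lambda\to1$. Exchanging $\xi$ and $\xi'$ gives \eqref{dens}.

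\emph{Step 2: distortions of size $1/n$.}
Fix $\xi$ and write $\phi=\phi_\xi$. Suppose that $\phi_{\xi^{(n)}}=\phi+v_n/n$, where the $v_n$ are polynomials of bounded degree and $v_n\to v$. Put
\[
f_v(x):=2\int\frac{v(x)-v(y)}{\phi(x)-\phi(y)}\,d\omega_\xi(y).
\]
We claim that, for $\nu=e^u\omega_\xi$ with $u\in C(K)$ and for $m\in\{n-1,n\}$,
\begin{equation}\label{compare}
Y_m(\xi^{(n)},\nu)-Y_m(\xi,e^{f_v}\nu)\to0\quad\mbox{as }n\to\infty.
\end{equation}
By Heine's formula, $Y_m=\log(Z_{m+1}/Z_m)$ with
\[
Z_m(\xi,\nu)=\frac1{m!}\int\prod_{i\neq l}|\phi_\xi(x_i)-\phi_\xi(x_l)|\,d\nu(x_1)\cdots d\nu(x_m).
\]
The functions
\[
k_n(x,y)=n\log\Big(1+\frac{v_n(x)-v_n(y)}{n(\phi(x)-\phi(y))}\Big)
\]
are holomorphic and uniformly bounded for $|x|,|y|<2R$ and large $n$. Let $h_n$ refer to $(\xi,\nu)$, and put $f_n=\frac2n\int k_n(\cdot,y)\,dh_n(y)$. The $f_n$ are bounded in $C^1=C^1[-R,R]$, and $f_n\to f_v$ uniformly by part $(a)$ of Theorem \ref{known}.

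Let $|m-n|\leq1$, $X=\sum_{i\leq m}\delta_{x_i}$ and $X'=X-h_n$. Then
\[
\frac1n\sum_{i\neq l}k_n(x_i,x_l)=c_n+X(f_n)+\frac Tn,
\]
where $c_n$ depends neither on $m$ nor on the $x_i$, and
\[
T=\iint k_n\,dX'dX'-\int k_n(x,x)\,dX'(x).
\]
Hence $Z_m(\xi^{(n)},\nu)=e^{c_n}Z_m(\xi,e^{f_n}\nu)\,\E e^{T/n}$. Here $\E$ refers to the probability measure on $K^m$ obtained by normalizing the integrand of $Z_m(\xi,e^{f_n}\nu)$. In view of \eqref{lip}, it suffices to show that $\E e^{T/n}\to1$.

For the ensemble built in this way from any measure $\nu'$ on $K$, with Christoffel-Darboux kernel $\mathcal K_m$, the mean of $X$ is the corresponding $h_m$, and
\[
\operatorname{Var}X(w)=\frac12\iint(w(x)-w(y))^2\mathcal K_m(x,y)^2\,d\nu'd\nu'\leq C\|w\|_{C^1}^2.
\]
The constant does not depend on $\nu'$ or $m$, because the double integral equals $2a_m^2$ when $w=\phi$. Derivatives of the mean under a change of weight are covariances, so $|\E X'(w)|\leq C\|w\|_{C^1}$. The second derivative of $\log\E e^{sX(w)}$ is also such a variance. Therefore $\E e^{sX'(w)}\leq e^{C(|s|+s^2)}$ for real $s$ and $\|w\|_{C^1}\leq1$, and so $\E e^{\delta X'(w)^2}\leq C$ for some $\delta>0$.

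The Taylor expansion of $k_n$ gives $|T|\leq C(1+\sum_l\gamma_lX'(w_l)^2)$, where $w_l=x^l/\|x^l\|_{C^1}$ and $(\gamma_l)$ is a fixed probability vector. By Jensen's inequality, $\E e^{\delta'|T|}\leq C$ for some $\delta'>0$. Thus $\E e^{T/n}\to1$, and \eqref{compare} follows.

Combining \eqref{compare} with \eqref{lip}, \eqref{quot} and \eqref{dens}, we see that the distance between the pairs $(a_n,\rho_n)$ for $(\xi^{(n)},\omega_{\xi^{(n)}})$ and for $(\xi,e^{f_v}\omega_\xi)$ tends to zero.

\emph{Step 3: density points.}
Let $O$ run through a countable base of open sets in $[0,\infty)\times\cP(K)$. Let $B_{O,N}$ be the closed set of those $\xi$ for which the pair $(a_n,\rho_n)$ of $(\xi,\omega_\xi)$ lies outside $O$ for all $n\geq N$. By the theorems of Fubini and Lebesgue, almost every $\xi$ has the following property. If $\xi\in B_{O,N}$ and $d\in\N$, then $\xi$ is a density point of the section of $B_{O,N}$ obtained by varying only the first $d$ coordinates.

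Fix such a $\xi$ and a point $q\notin\cL(\omega_\xi)$. Then $q\in O$ and $\xi\in B_{O,N}$ for some $O$ and $N$. For any real polynomial $v$ with $v(0)=0$, the density property provides $\xi^{(n)}\in B_{O,N}$ as in Step 2. By that step, $q\notin\cL(e^{f_v}\omega_\xi)$.

Such $v$ approximate each $\phi^l$, $l\geq1$, in $C^1$, and $f_{\phi^l}$ is a polynomial in $\phi$ of exact degree $l-1$. So the functions $f_v$ are dense in $C(K)$, and stability follows.
\end{proof}

The M\"obius family produces only the weights $e^{sx}$, so Theorem \ref{thm2} needs a different argument. We first compute the average of $\rho_n\otimes\rho_n$, and then use it to imitate an arbitrary weight by a shift of the index. From now on $K$ is uniformly perfect and $\omega=\mu_K$. If $\psi$ is bounded then the logarithmic potential of $\psi\omega$ is continuous on $\mathbb C$, since the potentials of $(\|\psi\|\pm\psi)\omega$ are semicontinuous and have a continuous sum.

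Let $B_{n,L}$ be the block of the Jacobi matrix with indices $n,\dots,n+L-1$. Decoupling this block is a perturbation of bounded trace norm. So Duhamel's formula gives, for $u\in C_c^\infty(\R)$,
\begin{equation}\label{duhamel}
\big|\tr u(B_{n,L})-(h_{n+L}-h_n)(u)\big|\leq C\int|\theta\,\widehat u(\theta)|\,d\theta.
\end{equation}

\begin{lemma}\label{local}
If $\mu\in\Reg$, $\supp(\mu)=K$ and $u\in C(K)$, then
\[
\lim_{L\to\infty}\Av\Big|\frac1L\sum_{k<L}\rho_{n+k}(u)-\omega(u)\Big|=0.
\]
\end{lemma}

\begin{proof}
Put
\[
\lambda_{n,L}=\frac{h_{n+L}-h_n}L,\qquad d_{n,L}=\log\Cp(K)-\frac1{L-1}\sum_{k=1}^{L-1}\log a_{n+k}.
\]
The off-diagonal corner entry of $(z-B_{n,L})^{-1}$ shows that
\[
|\det(z-B_{n,L})|\geq|\im z|\,a_{n+1}\cdots a_{n+L-1}.
\]
Suppose that $\lambda_{n,L}\to\lambda$ and $d_{n,L}\to d$ along a sequence of pairs with $L\to\infty$. By \eqref{duhamel}, $\int\log|z-x|\,d\lambda(x)\geq\log\Cp(K)-d$ for $z\notin\R$, and then for all $z$ by upper semicontinuity. Integrating against $\lambda$, we see that $d\geq0$, and that $d=0$ forces $\lambda=\omega$.

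By compactness, for each $\eps>0$ there is a $C_\eps$ such that
\[
|\lambda_{n,L}(u)-\omega(u)|\leq\eps+C_\eps d_{n,L}
\]
for all $n$ and all large $L$. By regularity the mean of $d_{n,L}$ over $n$ is zero.
\end{proof}

\begin{lemma}\label{ae}
Let $A_n$ be real functions on a compact interval with $|A_n|\leq C$, $|A_n'|\leq Cn$ and $|A_n''|\leq Cn^2$. Then the logarithmic averages of $A_n'(t)/n$ tend to zero for almost every $t$.
\end{lemma}

\begin{proof}
Put $X_n=A_n'/n$. Integration by parts gives $|\int X_mX_n\,dt|\leq Cm/n$ for $m\leq n$. So the squared $L^2$ norm of $(\log N)^{-1}\sum_{n\leq N}X_n/n$ is $O(1/\log N)$. This gives almost everywhere convergence along $N=e^{k^2}$. That is enough, because the $X_n$ are bounded.
\end{proof}

Call a probability measure $Q$ on $K\times K$ \emph{admissible} if both of its marginals equal $\omega$ and
\begin{equation}\label{Q}
(y-x)\,dQ(x,y)=(c(y)-c(x))\,d\omega(x)\,d\omega(y),
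\end{equation}
where $c$ is a bounded function such that
\begin{equation}\label{c}
\omega(c)=0,\qquad x+\int\log|x-y|\,c(y)\,d\omega(y)\ \mbox{ is constant on }K.
\end{equation}

\begin{lemma}\label{energy}
There is at most one admissible $Q$, and it satisfies
\[
\iint|x-y|^{-\alpha}\,dQ<\infty\quad\mbox{for some }\alpha\in(0,1).
\]
\end{lemma}

\begin{proof}
Write $dQ=dQ_x(y)\,d\omega(x)$ with $Q_x\in\cP(K)$. For $\omega$-a.e.\ $x$ we have $(y-x)\,dQ_x=(c(y)-c(x))\,d\omega$. Let $x'\in K\setminus\{x\}$, and integrate $\log|x'-y|-\log|x-y|$ against both sides. By \eqref{c} the right side gives $x-x'$. Hence
\begin{equation}\label{chi}
\int\chi\Big(\frac{y-x}{x'-x}\Big)\,dQ_x(y)=0,\qquad\chi(\theta):=1+\theta\log\Big|1-\frac1\theta\Big|,
\end{equation}
where $\chi(0)=1$. The function $\chi$ is $O(1/|\theta|)$ at infinity. It is continuous except at $1$, where it tends to $-\infty$ logarithmically.

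Let $r$ be small. By uniform perfectness and part $(d)$ of Theorem \ref{known}, the set $\{x'\in K:\kappa r/2\leq|x'-x|\leq2r\}$ has capacity at least $r/C$. Its equilibrium measure $\lambda$ therefore satisfies $\int\log^+(r/|x'-y|)\,d\lambda(x')\leq C$ for all $y$. Average the integrand in \eqref{chi} over $\lambda$. For a fixed small $\delta$, the result is at least $1/2$ if $|y-x|\leq\delta r$, and at least $-Cr/|y-x|$ otherwise. Renaming $\delta r$ as $r$ and integrating in $x$, we obtain
\[
Q\{|x-y|\leq r\}\leq C\iint_{|x-y|>r}\frac r{|x-y|}\,dQ.
\]
So the concave function $\Lambda(r)=\iint\min(1,r/|x-y|)\,dQ$ satisfies $\Lambda\leq(C+1)r\Lambda'$ for small $r$. Hence $\Lambda(r)=O(r^{1/(C+1)})$, which gives the estimate.

In particular $Q$ does not charge the diagonal, so it is determined by $c$. Finally, \eqref{c} determines $c$, since a signed measure of total mass zero and zero energy vanishes.
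\end{proof}

We call a measure $\mu\in\Reg$ with support $K$ \emph{typical} if, for each $f\in C(K)$, the logarithmic averages of $\rho_n[e^f\mu]\otimes\rho_n[e^f\mu]$ converge to an admissible measure. By Lemma \ref{energy} the limit $Q$ depends only on $K$. This independence of the weight is what we shall exploit.

\begin{lemma}\label{typical}
Under the assumptions of Theorem \ref{thm2}, $\mu_t$ and $\mu_{K_t}$ are typical for almost every $t$ with $1/t\notin K$.
\end{lemma}

\begin{proof}
The set $K_t$ is uniformly perfect, and $\mu_{K_t}$ is the image under $M_t$ of the harmonic measure $\omega^{1/t}$ of $\overline{\mathbb C}\setminus K$ at $1/t$. By Harnack's inequality, the measures $e^f\mu$ and $e^f\omega^z$, with $f\in C(K)$ and $z\notin K$, are regular and form a separable family for the distance $\|\log(d\nu/d\nu')\|$. By \eqref{lip} and part $(b)$ of Theorem \ref{known}, it is enough to prove the following for one regular $\mu$: for almost every $t$, every limit point of the logarithmic averages of $\rho_n[\mu_t]\otimes\rho_n[\mu_t]$ is admissible.

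Let $t$ vary in a compact interval on which $1/t\notin K$, and let a dot denote $d/dt$. All quantities refer to $\mu_t$. The variable $y=M_t(x)$ satisfies $\dot y=y^2$. So the derivative of $e_n=p_n(M_t(x);\mu_t)$ is a polynomial in $y$ whose term of degree $n+1$ is that of $na_{n+1}p_{n+1}$. The $e_n$ are orthonormal in $L^2(\mu)$. Antisymmetry, together with a comparison of the coefficients of $y^n$, gives
\begin{equation}\label{master}
\dot e_n=na_{n+1}e_{n+1}-(n-1)a_ne_{n-1},\qquad\dot Y_n=2h_n(y)+2nb_{n+1}.
\end{equation}
If $u$ is a fixed continuous function of $x$, it follows that
\begin{equation}\label{current}
\dot h_n(u)=2(n-1)j_n(u),
\end{equation}
and that $\log a_n$, $b_n$ and $j_n(u)$ have derivatives $O(n)$. We apply Lemma \ref{ae} to two sequences.

For the first, fix $L\in\N$ and two such functions $u,v$. Put $\mathbf r_k=(\rho_k(u),\rho_k(v))$ and $\mathbf j_k=(j_k(u),j_k(v))$, let $\wedge$ denote the determinant, and let
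\[
A_n=\sum_{n\leq k<l<n+L}\mathbf r_k\wedge\mathbf r_l.
\]
By \eqref{current}, $\dot{\mathbf r}_k=2n(\mathbf j_{k+1}-\mathbf j_k)+O(1)$ in this range. So $A_n$ satisfies the assumptions of Lemma \ref{ae}, and telescoping gives
\begin{equation}\label{area}
\frac{\dot A_n}{2n}=\sum_{k=n}^{n+L-1}\mathbf r_k\wedge(\mathbf j_n+\mathbf j_{n+L}-\mathbf j_k-\mathbf j_{k+1})+O(1/n).
\end{equation}

For the second, fix $\zeta$ with $\im\zeta>0$. Put $z=M_t(\zeta)$, $\ell(y)=\log|z-y|^2$, $S_n=\sum_{k<n}|p_k(z)|^2$ and $R_n=P_n(z)/P_{n-1}(z)$, and let
\[
\Phi_n=\log S_n+Y_{n-1}-h_n(\ell).
\]
By \eqref{rec}, $\im z\leq\im R_n\leq|R_n|\leq C$. By the Christoffel-Darboux formula, $S_n=|p_{n-1}(z)|^2\im R_n/\im z$. Since $\log|P_{n-1}(z)|^2=\tr\ell(B_{0,n-1})$, \eqref{duhamel} shows that $\Phi_n$ is bounded. From \eqref{master}, \eqref{current} and $\dot\ell=2\re z+2y$ we get
\begin{equation}\label{Phi}
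\dot\Phi_n=2(n-1)\big(D_n+b_n-j_n(\ell)-\re z\big)-2b_n-2\re z,
\end{equation}
where
\[
D_n=\frac{a_n\re\big(p_n(z)\overline{p_{n-1}(z)}\big)}{S_n}=\im z\,\frac{\re R_n}{\im R_n}.
\]
By \eqref{master}, the logarithmic derivative of $p_n(z)$ is $nR_{n+1}-(n-1)a_n^2/R_n$. So $\dot R_n=O(n)$, and Lemma \ref{ae} applies to $\Phi_n$.

Now fix a $t$ for which the conclusion of Lemma \ref{ae} holds for all $L$ and for all $u,v,\zeta$ in countable dense sets. We regard everything as living on $K_t$ and write $\omega=\mu_{K_t}$. Take a sequence of $N$ along which the logarithmic averages of $\rho_n\otimes\rho_n$, $j_n$ and $b_n$ converge, say to $Q$, $j$ and $b$. The marginals of $Q$ equal $\omega$. Since $|j_n|\leq C(\rho_n+\rho_{n-1})$ and $j_n(1)=0$, we have $2j=c\,\omega$ with $c$ bounded and $\omega(c)=0$.

By \eqref{rec}, $dj_k+dj_{k+1}=(y-b_{k+1})\,d\rho_k$. Hence
\[
\mathbf r_k\wedge(\mathbf j_k+\mathbf j_{k+1})=\iint u(x)v(y)(y-x)\,d\rho_k(x)\,d\rho_k(y).
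\]
Divide \eqref{area} by $L$, average over $n$, and let $L\to\infty$ using Lemma \ref{local}. We obtain
\[
\iint u(x)v(y)(y-x)\,dQ=2\big(\omega(u)j(v)-\omega(v)j(u)\big),
\]
which is \eqref{Q}.

Again by \eqref{rec},
\[
|D_n|\leq C\,\frac{S_n-S_{n-2}}{S_n}\leq C\log\frac{S_n}{S_{n-2}},
\]
where now $C$ is uniform for $z$ in a bounded set. By part $(a)$ of Theorem \ref{known}, the last logarithm has mean $4g_{K_t}(z)$. So averaging \eqref{Phi} gives
\[
\Big|\re z+\int\log|z-y|\,c(y)\,d\omega(y)-b\Big|\leq Cg_{K_t}(z).
\]
Letting $z$ tend to a point of $K_t$ proves \eqref{c}.
\end{proof}

Let $\mu$ be typical. Taking a limit of the distributions of $\rho_n$, we can write $Q=\int\rho\otimes\rho\,d\Pi(\rho)$ for a probability measure $\Pi$ on $\cP(K)$. So
\[
\|f\|_Q^2:=\iint f(x)f(y)\,dQ=\int\rho(f)^2\,d\Pi(\rho)\leq\omega(f^2)
\]
defines a seminorm. By \eqref{toda}, Fatou's lemma and the Cauchy-Schwarz inequality,
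\begin{equation}\label{weak}
\Av|Y_n(e^f\mu)-Y_n(e^{\tilde f}\mu)|\leq\|f-\tilde f\|_Q,\qquad f,\tilde f\in C(K).
\end{equation}
For bounded $\psi$ let $V_\psi(x):=2\int\log|x-y|\,\psi(y)\,d\omega(y)$.

\begin{lemma}\label{shift}
Let $\psi\in C(K)$, $\omega(\psi)=0$ and $\eps>0$. There are $\delta>0$, $m_0\in\N$ and a partition $K=E_1\cup\dots\cup E_r$, obtained by cutting $K$ at finitely many gaps, with the following property. If $m\geq m_0$ and
\begin{equation}\label{bohr}
\dist\Big(\int_{E_i}(m+\psi)\,d\omega,\ \Z\Big)<\delta,\qquad i=1,\dots,r,
\end{equation}
then every typical $\mu$ on $K$ satisfies
\[
\Av|\log W_{n+m}(\mu)-\log W_n(e^{V_\psi}\mu)|<\eps.
\]
\end{lemma}

\begin{proof}
Let $d>0$ be small, and cut $K$ at all gaps of length at least $d$. Assume \eqref{bohr} with $r\delta<1$. Then there is a function $\beta$, constant on each $E_i$, with $\|\beta\|\leq\delta/\min_i\omega(E_i)$, such that $\tau=(m+\psi+\beta)\omega$ has total mass $m$ and gives integer mass to each $E_i$. For large $m$ we have $\tau\geq m\omega/2$.

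Split $\tau$ into probability measures $\tau_1,\dots,\tau_m$ carried by non-overlapping intervals $I_1,\dots,I_m$, each lying in the convex hull of one $E_i$. An interval of length $3d$ in such a hull meets $K$ in its middle third, so its $\omega$-measure is bounded below. Since $\omega(I_k)\leq2/m$, we have $|I_k|\leq3d$ for all $k$ once $m\geq m_0$.

Let $\eta>0$, $\rho\in\cP(K)$ and $U(x)=\int\log|x+i\eta-y|\,d\rho(y)$. With $\alpha$ from Lemma \ref{energy}, Plancherel's theorem gives
\begin{align*}
\iint_{\R^2}\frac{|U(x)-U(x')|^2}{|x-x'|^{2+\alpha}}\,dx\,dx'
&=C\int|\theta|^{\alpha-1}e^{-2\eta|\theta|}|\widehat\rho(\theta)|^2\,d\theta\\
&\leq C\iint\frac{d\rho(x)\,d\rho(y)}{|x-y|^\alpha}.
\end{align*}
By the fractional Morrey inequality (see \cite{grr}), the squared oscillation of $U$ on an interval $I$ is at most $C|I|^\alpha$ times the part of the first integral over $I\times I$. Hence
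\begin{equation}\label{osc}
\sum_k\big(\operatorname{osc}_{I_k}U\big)^2\leq Cd^\alpha\iint\frac{d\rho(x)\,d\rho(y)}{|x-y|^\alpha}.
\end{equation}

Choose independent random points $x_k$ with laws $\tau_k$, and put
\[
F(y)=\sum_{k=1}^m\log|y-x_k-i\eta|^2.
\]
Then $\rho(F)=2\sum_kU(x_k)$. By independence, \eqref{osc} and Lemma \ref{energy}, we have $\E\|F-\E F\|_Q^2\leq Cd^\alpha$, where $C$ depends only on $K$. Fix points $x_k\in K$ with $\|F-\E F\|_Q^2\leq Cd^\alpha$. As $\eta\to0$, the function $\E F$ tends to $2m\log\Cp(K)+V_\psi+V_\beta$ uniformly on $K$. So \eqref{weak} gives
\begin{equation}\label{first}
\Av|Y_n(e^F\mu)-Y_n(e^{V_\psi}\mu)-2m\log\Cp(K)|\leq C(d^{\alpha/2}+\|\beta\|)+o(1)
\end{equation}
as $\eta\to0$.

On the other hand, $e^F$ is the squared modulus of a monic polynomial of degree $m$. By the extremal property of $P_{n+m}$, we have $Y_n(e^F\mu)\geq Y_{n+m}(\mu)$. By \eqref{toda} and part $(a)$ of Theorem \ref{known}, the sequence $Y_n(e^F\mu)-Y_n(\mu)$ has mean $\omega(F)$. The sequence $Y_{n+m}(\mu)-Y_n(\mu)$ has mean $2m\log\Cp(K)$. Therefore
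\begin{equation}\label{second}
\Av|Y_n(e^F\mu)-Y_{n+m}(\mu)|=2\sum_{k=1}^mg_K(x_k+i\eta),
\end{equation}
which tends to zero with $\eta$. Add \eqref{first} and \eqref{second} and let $\eta\to0$. The lemma follows on choosing first $d$, then $\delta$, and then $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are countably many partitions of $K$ into non-empty compact sets $E_1,\dots,E_r$. Given integers $k_1,\dots,k_{r-1}$, not all zero, the harmonic function $z\mapsto\sum_{i<r}k_i\omega^z(E_i)$ is non-constant and symmetric in $\R$. It cannot be constant on a real interval, since its gradient would vanish there. Being real analytic, it takes integer values at only countably many real points. So, apart from countably many $t$, the numbers
\begin{equation}\label{indep}
1,\ \mu_{K_t}(M_t(E_1)),\ \dots,\ \mu_{K_t}(M_t(E_{r-1}))
\end{equation}
are rationally independent for every partition. Fix such a $t$ for which the conclusion of Lemma \ref{typical} also holds. We now write $K$ for $K_t$. Note that $e^u\nu$ is typical for each $u\in C(K)$.

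For part $(a)$, apply Lemma \ref{shift} with $\psi=0$. Suppose that $m\in\N$ satisfies \eqref{bohr} with $\delta/2$ in place of $\delta$. By Dirichlet's theorem some $m'\geq m_0$ does so too. The lemma applies to $m'$ and to $m+m'$, and $\Av$ is shift invariant on non-negative sequences. Hence
\[
\Av|\log W_{n+m}(\nu)-\log W_n(\nu)|<2\eps.
\]
Each $\omega(E_i)$ is a difference of two frequencies, so this proves the assertion for $\log W_n$. The assertion for $a_n$ follows because $a_n=\Cp(K)W_n/W_{n-1}$ is bounded. By \eqref{quot}, $b_{n+1}$ is the uniform limit of $\frac2s(\log W_n(e^{sx}\nu)-\log W_n(\nu))$ as $s\to0$. This gives the assertion for $b_n$.

Parts $(b)$ and $(c)$ follow from Lemmas \ref{quarter} and \ref{univ} once we show that $\nu$ is stable, where negligible means of logarithmic density zero.

The functions $V_\psi+\gamma$, with $\psi$ as in Lemma \ref{shift} and $\gamma\in\R$, are dense in $L^2(\omega)$. Indeed, if $\varphi$ is orthogonal to all of them, then $\varphi\omega$ has total mass zero and its potential is constant $\omega$-a.e. The logarithmic kernel is bounded on $L^2(\omega)$ by Schur's test. So $\varphi\omega$ has zero energy, and $\varphi=0$.

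Let $f\in C(K)$ and $\eps>0$. Choose $\psi$ and $\gamma$ with $\|f-V_\psi-\gamma\|_Q<\eps$. By Kronecker's theorem and the independence of the numbers \eqref{indep}, condition \eqref{bohr} has arbitrarily large solutions $m$. Here the case $i=r$ follows from the others, taken with $\delta/r$, because the integrals add up to $m$. For such an $m$, Lemma \ref{shift} and \eqref{weak} give
\[
\Av|\log W_{n+m}(e^u\nu)-\log W_n(e^{u+f-\gamma}\nu)|<2\eps\quad\mbox{for all }u\in C(K).
\]
A constant factor in the measure does not affect $(a_n,\rho_n)$. So, by \eqref{quot}, the average distance between $(a_{n+m}(\nu),\rho_{n+m}[\nu])$ and $(a_n(e^f\nu),\rho_n[e^f\nu])$ can be made arbitrarily small by the choice of $m$. The first pair has average distance zero from $\cL(\nu)$, and hence so has the second. Thus $\cL(e^f\nu)\subset\cL(\nu)$, and $\nu$ is stable.
\end{proof}

\end{document}
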